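\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\seq}[2]{#1\longrightarrow #2}
\newcommand{\cprove}{\vdash_C}
\newcommand{\iprove}{\vdash_I}
\newcommand{\oprove}{\vdash_O}
\newcommand{\infrule}[3]{\dfrac{#1}{#2}\ \mbox{#3}}

\begin{document}

\begin{center}
{\large\bf A Direct Proof of Uniform Provability in Classical Logic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

{\small
A sequent proof is uniform if it always decomposes a complex goal before
consulting the assumptions. Nadathur showed that when universal quantifiers
occur neither positively in $G$ nor negatively in $\Gamma$, the formula $G$
follows classically from $\Gamma$ exactly when it has a uniform proof from
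$\Gamma$ and $G\supset\bot$. His argument passes through intuitionistic
provability and applies a succession of proof transformations, each with its
own termination measure. We obtain the theorem from one induction on the
classical proof, supported by three elementary observations and a check of
soundness. The argument is constructive and uses no permutation of
inferences, no admissibility of cut and no completeness theorem. With a
change to one case, it also shows that the added assumption can be replaced
by two derived rules.\par}

\section{Introduction}

Uniform proofs were introduced in \cite{MNPS91} as an account of
goal-directed search. In such a proof every sequent has one goal, and the
assumptions are left alone until that goal has been taken apart. This
discipline is too strict for classical logic. For example,
$\exists x\,p(x)$ follows from $p(a)\lor p(b)$, but a uniform proof would
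have to name a witness at the outset, and no witness works. A remedy is to
add the negation of the goal to the assumptions, so that the search can
return to the goal after it has begun a case analysis. Nadathur and Loveland
\cite{NL95} showed that this suffices for disjunctive logic programs.
Nadathur \cite[Theorem~15]{Nad98} then proved that it suffices whenever no
universal quantifier occurs positively in the goal or negatively in the
assumptions. His result brings together the restart mechanisms of Gabbay
\cite{Gab85} and Loveland \cite{Lov91}.

Our concern here is the proof of this theorem. The argument in \cite{Nad98}
rests on ten lemmas. It first makes a classical proof intuitionistic, using a
strength ordering on assumptions and a count of nonconstructive inferences.
It next removes the $\lor$-L inferences one at a time, then reorders left and
right inferences, and finally treats $\exists$-L by means of a further
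measure. The first of these stages is a form of Glivenko's theorem for
formulas without universal quantifiers (see \cite{Kur51}). Appealing to that
theorem would not dispose of the later stages, since the intuitionistic proof
it supplies need not be uniform. The scope of the reduction is studied
further in \cite{Nad00}, and Stone \cite{Sto05} treats a modal language with
disjunction, again by reordering inferences.

We replace all these stages by a single induction. Its starting point is that
uniformity places no constraint on the last step in a proof of $\bot$, while
a uniform proof of $\bot$ can be extended to a uniform proof of any goal. We
therefore aim at $\bot$ throughout, which lets us copy left rules where they
stand. To deal with the several formulas in a classical succedent, we say
that a set of assumptions \emph{refutes} a formula if every extension that
uniformly proves the formula also uniformly proves $\bot$. The induction
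shows that assumptions which contain the antecedent of a provable sequent and
refute all of its succedent uniformly prove $\bot$. Since $G\supset\bot$
refutes $G$, the theorem follows.

This way of defining refutation is borrowed. It is the usual continuation
reading of negation, and it appears in forcing proofs of cut elimination such
as Avigad's \cite{Avi01}. The closest source is the Kripke semantics of Ilik,
Lee and Herbelin \cite{ILH10}, in which a world refutes a formula if every
later world forcing it is inconsistent. Our main lemma has the shape of their
soundness theorem. There, forcing is defined by recursion on formulas and is
tied to provability by a separate completeness theorem. What we observe is
that, for the present fragment, uniform provability can itself take the place
of forcing, so that neither of these steps is needed.

\section{Logical preliminaries}

We use the language and calculus of \cite{Nad98}. Formulas are built from
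atomic formulas and the constants $\top$ and $\bot$, which do not count as
atomic, by means of $\land$, $\lor$, $\supset$, $\exists$ and $\forall$.
There are infinitely many individual constants, and $[t/x]B$ denotes
capture-avoiding substitution. In a sequent $\seq{\Gamma}{\Delta}$, the
antecedent $\Gamma$ and the succedent $\Delta$ are finite multisets of
formulas. A multiset \emph{extends} each of its submultisets. A sequent is an
axiom if $\top\in\Delta$, or if $\Gamma$ and $\Delta$ share a formula that is
atomic or is $\bot$. The rules are those of Figure~\ref{fig:rules}.

\begin{figure}[t]
\[
\infrule{\seq{B,B,\Gamma}{\Delta}}{\seq{B,\Gamma}{\Delta}}{contr-L}
\qquad
\infrule{\seq{\Gamma}{\Delta,B,B}}{\seq{\Gamma}{\Delta,B}}{contr-R}
\qquad
\infrule{\seq{\Gamma}{\Delta,\bot}}{\seq{\Gamma}{\Delta,D}}{$\bot$-R}
\]
\[
\infrule{\seq{B,D,B\land D,\Gamma}{\Delta}}{\seq{B\land D,\Gamma}{\Delta}}{$\land$-L}
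\qquad
\infrule{\seq{\Gamma}{\Delta,B}\quad\seq{\Gamma}{\Delta,D}}{\seq{\Gamma}{\Delta,B\land D}}{$\land$-R}
\]
\[
\infrule{\seq{B,\Gamma}{\Delta}\quad\seq{D,\Gamma}{\Delta}}{\seq{B\lor D,\Gamma}{\Delta}}{$\lor$-L}
\qquad
\infrule{\seq{\Gamma}{\Delta,B_i}}{\seq{\Gamma}{\Delta,B_1\lor B_2}}{$\lor$-R}
\]
\[
\infrule{\seq{B\supset D,\Gamma}{B,\Delta}\quad\seq{D,\Gamma}{\Theta}}{\seq{B\supset D,\Gamma}{\Delta,\Theta}}{$\supset$-L}
\qquad
\infrule{\seq{B,\Gamma}{\Delta,D}}{\seq{\Gamma}{\Delta,B\supset D}}{$\supset$-R}
\]
\[
\infrule{\seq{[t/x]B,\forall x\,B,\Gamma}{\Delta}}{\seq{\forall x\,B,\Gamma}{\Delta}}{$\forall$-L}
\qquad
\infrule{\seq{\Gamma}{\Delta,[t/x]B}}{\seq{\Gamma}{\Delta,\exists x\,B}}{$\exists$-R}
\]
\[
\infrule{\seq{[c/x]B,\Gamma}{\Delta}}{\seq{\exists x\,B,\Gamma}{\Delta}}{$\exists$-L}
\qquad
\infrule{\seq{\Gamma}{\Delta,[c/x]B}}{\seq{\Gamma}{\Delta,\forall x\,B}}{$\forall$-R}
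\]
\caption{The inference rules. In $\lor$-R, $i$ is $1$ or $2$. In $\exists$-L
and $\forall$-R, the constant $c$ must be absent from the lower
sequent.\label{fig:rules}}
\end{figure}

Any derivation from axioms by these rules is a {\bf C}-proof. It is an
{\bf I}-proof if each of its succedents consists of one formula. An
{\bf I}-proof is \emph{uniform} if each sequent in it with succedent $\top$
is a leaf, and each sequent whose succedent begins with a connective or
quantifier is inferred by the right rule for that symbol. Sequents whose
succedent is atomic or $\bot$ may be inferred by any rule.\footnote{The
exemption of $\bot$ is left tacit in the wording of the definition in
\cite{Nad98}, is used in that paper's proofs, and is explicit in
\cite[Section~2]{Nad00}. Without it the theorem would already fail for the
sequent $\seq{p,\,p\supset\bot}{\bot}$.}
We write $\Gamma\cprove F$, $\Gamma\iprove F$ and $\Gamma\oprove F$ when
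$\seq{\Gamma}{F}$ has a {\bf C}-proof, an {\bf I}-proof and a uniform proof,
respectively.

The theorem concerns goals and assumptions drawn from the classes of
$G$-formulas and $D$-formulas. With $A$ ranging over atomic formulas, these
are given by
\[
\begin{array}{rcl}
G &::=& \top \mid \bot \mid A \mid G\land G \mid G\lor G \mid D\supset G
        \mid \exists x\,G\\
D &::=& \top \mid \bot \mid A \mid D\land D \mid D\lor D \mid G\supset D
        \mid \exists x\,D \mid \forall x\,D.
\end{array}
\]

We need the familiar facts about renaming and weakening.

\begin{lemma}\label{lem:weak}
\leavevmode
\begin{enumerate}
\item Interchanging two constants throughout a {\bf C}-proof gives a
{\bf C}-proof with the same height and the same rules, which is uniform if
the original is.
\item Adding formulas to either side of a sequent preserves the existence of
a {\bf C}-proof. Adding formulas to the antecedent preserves the existence of
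a uniform proof.
\end{enumerate}
\end{lemma}

\begin{proof}
The axioms, rules and provisos are invariant under the interchange, which
gives the first part. The second is by induction on height. An axiom stays an
axiom. Otherwise we add the new formulas to the upper sequents and repeat the
last rule. For $\exists$-L and $\forall$-R we first use part~1 to make $c$
foreign to the new formulas, and for $\supset$-L we add new succedent formulas
to the left upper sequent only. When only the antecedent grows, this
construction preserves uniformity.
\end{proof}

\section{Relating classical proofs to uniform proofs of $\bot$}

Nothing in this section depends on the restriction to $G$- and $D$-formulas.
We begin by showing that a uniform proof of $\bot$ is as good as a uniform
proof of any goal.

\begin{lemma}\label{lem:efq}
If $\Sigma\oprove\bot$, then $\Sigma\oprove F$ for every formula $F$.
\end{lemma}

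\begin{proof}
We use induction on the number of logical symbols in $F$, for all $\Sigma$ at
once. If $F$ is $\bot$ there is nothing to prove, if it is $\top$ we have an
axiom, and if it is atomic we use $\bot$-R. Otherwise we infer
$\seq{\Sigma}{F}$ by the right rule for the top-level symbol of $F$, choosing
either disjunct, any term or any new constant as the rule requires. Each
upper sequent has a smaller succedent and an antecedent that extends
$\Sigma$. It therefore has a uniform proof by weakening and the induction
hypothesis.
\end{proof}

\begin{definition}\label{def:refute}
A finite multiset $\Sigma$ \emph{refutes} a formula $F$ if, for every finite
extension $\Sigma'$ of $\Sigma$,
\[
\Sigma'\oprove F \quad\mbox{implies}\quad \Sigma'\oprove\bot .
\]
It \emph{denies} a sequent $\seq{\Gamma}{\Delta}$ if it contains each formula
of $\Gamma$ at least once and refutes each formula of $\Delta$.
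\end{definition}

Every multiset refutes $\bot$. Moreover, whatever is refuted or denied by
$\Sigma$ is refuted or denied by each extension of $\Sigma$. We use these two
facts without comment. Further refutations come from implications among the
assumptions.

\begin{lemma}\label{lem:imp}
If $B\supset D$ occurs in $\Sigma$ and $D,\Sigma\oprove\bot$, then $\Sigma$
refutes $B$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ extend $\Sigma$ and suppose that $\Sigma'\oprove B$. Weakening
gives $B\supset D,\Sigma'\oprove B$ and $D,\Sigma'\oprove\bot$. Then
$\supset$-L followed by contr-L gives $\Sigma'\oprove\bot$. Both steps have
$\bot$ as their lower succedent, so they are allowed in a uniform proof.
\end{proof}

The next lemma carries the whole argument.

\begin{lemma}\label{lem:main}
Suppose that a sequent has a {\bf C}-proof in which $\forall$-R is not used.
Then $\Sigma\oprove\bot$ for every $\Sigma$ that denies this sequent.
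\end{lemma}

\begin{proof}
We use induction on the height of the {\bf C}-proof, for all $\Sigma$ at
once, and distinguish cases by the last step. Formulas are named as in
Figure~\ref{fig:rules}. To check that an extension of $\Sigma$ denies an
upper sequent, we need only look at the formulas that are new in that
sequent.

\medskip\noindent
\emph{An axiom.} Some formula $F$ in the succedent is $\top$, or is an atomic
formula or $\bot$ that occurs in $\Sigma$. Thus $\seq{\Sigma}{F}$ is an
axiom. Since $\Sigma$ refutes $F$, we have $\Sigma\oprove\bot$.

\medskip\noindent
\emph{The contraction rules, $\bot$-R, $\lor$-R and $\exists$-R.} Here
$\Sigma$ denies the upper sequent as well, so the induction hypothesis
applies. For contraction and $\bot$-R this is immediate. For the other two
rules, an extension of $\Sigma$ that uniformly proves $B_i$, or $[t/x]B$,
also uniformly proves $B_1\lor B_2$, or $\exists x\,B$, by the same rule. It
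therefore uniformly proves $\bot$.

\medskip\noindent
\emph{The rules $\land$-L, $\forall$-L, $\lor$-L and $\exists$-L.} In the
case of $\exists$-L, we first use Lemma~\ref{lem:weak} to rename $c$ in the
proof of the upper sequent so that it does not occur in $\Sigma$. Adding to
$\Sigma$ the new antecedent formulas of an upper sequent gives a multiset
that denies that sequent. The induction hypothesis thus yields
\[
\begin{array}{ll}
B,D,\Sigma\oprove\bot & \mbox{for $\land$-L},\\[2pt]
{[t/x]B},\Sigma\oprove\bot & \mbox{for $\forall$-L},\\[2pt]
B,\Sigma\oprove\bot \ \mbox{ and }\ D,\Sigma\oprove\bot & \mbox{for $\lor$-L},\\[2pt]
{[c/x]B},\Sigma\oprove\bot & \mbox{for $\exists$-L}.
\end{array}
\]
The principal formula of the rule occurs in $\Sigma$. Applying the same rule,
followed in the last two cases by contr-L, we reach $\seq{\Sigma}{\bot}$.
These steps preserve uniformity because the succedent is $\bot$.

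\medskip\noindent
\emph{The rule $\supset$-L.} The multiset $D,\Sigma$ denies the right upper
sequent, so $D,\Sigma\oprove\bot$ by the induction hypothesis. By
Lemma~\ref{lem:imp}, $\Sigma$ refutes $B$. Hence $\Sigma$ denies the left
upper sequent, and the induction hypothesis gives $\Sigma\oprove\bot$.

\medskip\noindent
\emph{The rule $\land$-R.} It is enough to show that $\Sigma$ refutes $B$,
for it then denies the left upper sequent. So let $\Sigma'$ extend $\Sigma$,
with $\Sigma'\oprove B$. Any extension of $\Sigma'$ that uniformly proves $D$
also uniformly proves $B\land D$, by weakening and $\land$-R, and hence
uniformly proves $\bot$. Thus $\Sigma'$ refutes $D$ and so denies the right
upper sequent. The induction hypothesis gives $\Sigma'\oprove\bot$, as
required.

\medskip\noindent
\emph{The rule $\supset$-R.} Any extension of $\Sigma$ that uniformly proves
$D$ also uniformly proves $B\supset D$, by weakening and $\supset$-R, and
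hence uniformly proves $\bot$. Thus $\Sigma$ refutes $D$, and $B,\Sigma$
denies the upper sequent. The induction hypothesis gives
$B,\Sigma\oprove\bot$. By Lemma~\ref{lem:efq} we have $B,\Sigma\oprove D$,
and so $\Sigma\oprove B\supset D$. Since $\Sigma$ refutes $B\supset D$, we
conclude that $\Sigma\oprove\bot$.
\end{proof}

\section{The uniform provability property}

It remains to check that assuming the negation of the goal is classically
harmless. This follows at once from the admissibility of cut, but a direct
argument is also short.

\begin{lemma}\label{lem:sound}
For any $\Gamma$ and $F$, if $F\supset\bot,\Gamma\cprove F$, then
$\Gamma\cprove F$.
\end{lemma}

\begin{proof}
Let $N$ consist of one or more copies of $F\supset\bot$. We show, by
induction on height and for all $N$, $\Gamma$ and $\Delta$, that a
{\bf C}-proof of $\seq{N,\Gamma}{\Delta}$ yields one of
$\seq{\Gamma}{\Delta,F}$. The lemma then follows by contr-R.

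An axiom remains an axiom, since the formulas of $N$ are neither atomic nor
$\bot$. If the last rule is contr-L on a member of $N$, the induction
hypothesis gives the claim. If it is $\supset$-L on a member of $N$, its left
upper sequent is $\seq{N,\Gamma}{F,\Delta'}$, where $\Delta$ extends
$\Delta'$. We apply the induction hypothesis to this sequent, then contr-R
and weakening. In every other case $N$ is present in each upper sequent. We
apply the induction hypothesis to these and repeat the rule, contracting the
two added copies of $F$ after $\supset$-L. The provisos on constants still
hold because $F$ was part of the original lower sequent.
\end{proof}

We can now prove Theorem~15 of \cite{Nad98}, together with its
intuitionistic counterpart, Theorem~11 there.

\begin{theorem}\label{thm:main}
For every multiset $\Gamma$ of $D$-formulas and every $G$-formula $G$, the
following are equivalent:
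\[
\mbox{(a) }\ \Gamma\cprove G,\qquad
\mbox{(b) }\ G\supset\bot,\Gamma\oprove G,\qquad
\mbox{(c) }\ G\supset\bot,\Gamma\iprove G.
\]
\end{theorem}

\begin{proof}
Uniform proofs are {\bf I}-proofs, and these are {\bf C}-proofs. So (b)
implies (c), and (c) implies (a) by Lemma~\ref{lem:sound}.

Assume (a). If the lower sequent of a rule has only $D$-formulas on the left
and only $G$-formulas on the right, the grammar shows that its upper sequents
do too. No $G$-formula begins with $\forall$, so the {\bf C}-proof of
$\seq{\Gamma}{G}$ does not use $\forall$-R. Let $\Sigma$ be
$G\supset\bot,\Gamma$. Since $\seq{\bot,\Sigma}{\bot}$ is an axiom,
Lemma~\ref{lem:imp} shows that $\Sigma$ refutes $G$. Thus $\Sigma$ denies
$\seq{\Gamma}{G}$. Lemma~\ref{lem:main} gives $\Sigma\oprove\bot$, and
Lemma~\ref{lem:efq} gives $\Sigma\oprove G$.
\end{proof}

The syntactic restriction served only to exclude $\forall$-R, and one can see
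why Lemma~\ref{lem:main} has no case for this rule. We would need to pass
from a refutation of $\forall x\,B$ to a refutation of $[c/x]B$. But an
extension of $\Sigma$ that proves $[c/x]B$ may itself mention $c$, and then
$\forall$-R cannot be applied. The obstacle is real: it is noted in
\cite{Nad98} that (a) holds and (c) fails when the assumption is
$\forall x\,((p(x)\supset\bot)\supset\bot)$ and the goal is
$\forall x\,p(x)$.

The proof is also a procedure, if a refutation of $F$ is read as a function
that turns uniform proofs of $F$ into uniform proofs of $\bot$. Take $G$ to
be $\exists x\,p(x)$ and $\Sigma$ to be $G\supset\bot,\ p(a)\lor p(b)$, and
start from the {\bf C}-proof that splits the disjunction and then applies
$\exists$-R in each branch. At the axiom $\seq{p(a)}{p(a)}$, the refutation
of $p(a)$ applies $\exists$-R and then $\supset$-L on $G\supset\bot$, which
gives $p(a),\Sigma\oprove\bot$. The other branch gives
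$p(b),\Sigma\oprove\bot$, and the two are joined by $\lor$-L and contr-L.
Lemma~\ref{lem:efq} finishes with $\bot$-R and $\exists$-R, for an arbitrary
witness.

\section{A proof system with derived rules}

In \cite{Nad98} the assumption $G\supset\bot$ is further absorbed into two
rules that depend on the fixed goal $G$:
\[
\infrule{\seq{B,\Sigma}{F}\quad\seq{D,\Sigma}{G}}{\seq{B\lor D,\Sigma}{F}}{$\lor$-L$_G$}
\qquad\qquad
\infrule{\seq{\Sigma}{G}}{\seq{\Sigma}{F}}{res$_G$}
\]
An {\bf I}$_G$-proof is defined like an {\bf I}-proof, except that these two
rules are available, $\lor$-L is not, and the constant $c$ in $\exists$-L and
$\forall$-R must also be absent from $G$. An {\bf O}$_G$-proof is an
{\bf I}$_G$-proof that meets the uniformity condition. Our argument covers
these systems too, and so yields Theorem~13 and Lemma~14 of \cite{Nad98}.

\begin{theorem}\label{thm:derived}
For every multiset $\Gamma$ of $D$-formulas and every $G$-formula $G$, if
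$\seq{\Gamma}{G}$ has a {\bf C}-proof, an {\bf I}$_G$-proof or an
{\bf O}$_G$-proof, then it has all three.
\end{theorem}

\begin{proof}
Suppose that it has a {\bf C}-proof. Read $\oprove$ in Section~3 as the
existence of an {\bf O}$_G$-proof, and choose all new constants outside $G$.
Weakening holds as before, since interchanging two constants absent from $G$
preserves {\bf O}$_G$-proofs. Among the proofs of Lemmas~\ref{lem:efq},
\ref{lem:imp} and~\ref{lem:main}, the only step that uses a rule no longer
available is the $\lor$-L case of Lemma~\ref{lem:main}. There we have
$B,\Sigma\oprove\bot$ and $D,\Sigma\oprove\bot$. Lemma~\ref{lem:efq} turns
the latter into $D,\Sigma\oprove G$, so $\lor$-L$_G$ can be used in place of
$\lor$-L. Now res$_G$, with $F$ taken to be $\bot$, shows that $\Gamma$
refutes $G$. Hence $\Gamma$ denies $\seq{\Gamma}{G}$, and
Lemmas~\ref{lem:main} and~\ref{lem:efq} give an {\bf O}$_G$-proof of this
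sequent.

Every {\bf O}$_G$-proof is an {\bf I}$_G$-proof. Finally, given an
{\bf I}$_G$-proof, add $G\supset\bot$ to all its antecedents; the provisos on
constants are respected. Replace each $\lor$-L$_G$ by an $\lor$-L with
res$_G$ above its right upper sequent. Then replace each res$_G$ by an
$\supset$-L on $G\supset\bot$, whose right upper sequent follows from an
axiom by $\bot$-R. This shows that $G\supset\bot,\Gamma\iprove G$, and
Lemma~\ref{lem:sound} gives $\Gamma\cprove G$.
\end{proof}

\section{Conclusion}

We have derived the uniform provability property for classical logic directly
from the classical proof, by aiming at $\bot$ and treating succedent formulas
as refuted. The intuitionistic version of the property, an intermediate step
in the original development, becomes a consequence. The same induction
establishes the completeness of {\bf O}$_G$-proofs, from which
\cite{Nad98} goes on to extract a backchaining procedure; we have not
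revisited that application. Nor have we tried to keep the constructed proofs
small. Their first pass over the goal makes arbitrary choices, and the
essential work is done after the search returns to the goal. It would be
interesting to know how their size compares with that of the shortest uniform
proofs.

\end{document}
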